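\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[KdV equation]{A short proof of Rybkin's formula for a KdV solution with a positive bound state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q53, 37K15, 47B35}
\keywords{KdV equation, embedded eigenvalues, Hankel operators}

\begin{abstract}
Rybkin expressed in terms of Hankel operators the solution of the Korteweg-de Vries (KdV) equation whose initial profile is an even Wigner-von Neumann type potential with an embedded eigenvalue. We give a short proof of his theorem and correct one numerical coefficient in its statement. A Gaussian regularization of the reflection coefficient moves the problem into the Schwartz class, and the term due to the eigenvalue then comes from a perturbation of rank two. No spectral or scattering theory of long-range potentials is needed.
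\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the Cauchy problem for the Korteweg-de Vries (KdV) equation
\begin{equation}\label{KdV}
\begin{gathered}
\partial_tu-6u\partial_xu+\partial_x^3u=0,\qquad x\in\R,\ t>0,\\
u(x,0)=q(x).
\end{gathered}
\end{equation}
If $q$ is a Schwartz function, the \emph{inverse scattering transform} (IST) of Gardner-Greene-Kruskal-Miura \cite{GGKM} recovers $u$ from the scattering data of $\mathbb{L}_q=-\partial_x^2+q$. The answer can be written as \emph{Dyson's formula} $u=-2\partial_x^2\log\det(I+\HH)$, where $\HH$ is a Hankel operator. Grudsky and Rybkin \cite{GR15} extended this to data which need to decay only at $+\infty$.

Potentials that behave like $(A/x)\sin2x$ at both ends lie outside these theories. They go back to von Neumann and Wigner \cite{WvN} and may have the eigenvalue $+1$ inside the continuous spectrum. KdV solutions with such tails were studied by Novikov-Khenkin \cite{NK} and, in the singular case of \emph{positons}, by Matveev \cite{Mat}. An IST for small $A$ is given in \cite{GR22}. In \cite{Ryb19} Rybkin treated an example with $A=-4$ in which the embedded eigenvalue is present. Fix $\rho>0$ and put
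\begin{equation}\label{Q}
\begin{gathered}
p(x,t)=1+\rho(x+12t)-\frac{\rho}{2}\sin(2x+8t),\\
Q(x)=-2\partial_x^2\log p(|x|,0).
\end{gathered}
\end{equation}
His theorem \cite[Theorem 4.1]{Ryb19} says that for $q=Q$ Dyson's formula remains valid once the determinant is multiplied by an explicit factor $\tau$, equal to $p$ plus a resolvent term. We state it in Section \ref{main}, after the notation is in place. The resolvent term is printed in \cite{Ryb19} with the coefficient $\rho/2$. The correct value is $\rho$; Remark \ref{coefficient} shows that $\rho/2$ is impossible and locates the lost factor.

The proof in \cite{Ryb19} first solves the scattering problem for $\mathbb{L}_Q$ and builds even short-range approximations with two bound states. It then splits their Hankel operators along a moving three-dimensional model space and expands the Schur complement in a biorthogonal basis. Later Rybkin \cite{Ryb23} found a second and more general approach to solutions of this kind, in which the eigenvalue is inserted by a binary Darboux transformation. That approach uses Titchmarsh-Weyl theory at embedded energies, and it needs a long-range background solution, which is supplied by the one-sided IST. General $L^2$ data are the topic of the recent preprint \cite{L2}, whose text we have not seen and do not use.

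We keep the general plan of \cite{Ryb19}, which is to approximate the scattering data and appeal to Bourgain's $L^2$ well-posedness theorem. Dividing by a Blaschke product with zeros near $\pm1$ and lifting the contour of integration are also ideas from \cite{Ryb19,GR15}. The simplification comes from dropping the requirement that the approximations be even. We may then damp the reflection coefficient by a Gaussian, and this does three things. The new data are visibly those of a Schwartz potential. The only terms left after the contour is lifted have rank two, so $\tau$ is read off from one entry of a $2\times2$ matrix. Finally, the modulus of the reflection coefficient decreases, so the trace formula yields the $L^2$ convergence of initial profiles that Bourgain's theorem requires (in \cite{Ryb19} only pointwise convergence is shown). The initial condition is checked by a short computation with Volterra operators.

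Model spaces, Jost and Weyl solutions of long-range potentials, and Darboux transformations do not appear. Apart from standard properties of Fredholm determinants, we quote only the Schwartz class IST with its trace formula and the well-posedness of \eqref{KdV}. Two further devices we use are well known: obtaining positons by merging spectral parameters (see \cite{Mat}), and applying the trace formula to approximations of $L^2$ potentials (see \cite{DK}).

\section{Analytic tools}

Throughout, $x\in\R$, $t\ge0$, and
\[
\xi(k)=\xi_{x,t}(k)=\exp\{i(8k^3t+2kx)\}.
\]
We write $(f,g)=\int fg$, without complex conjugation, and $f\otimes g$ for the operator with kernel $f(y)g(z)$.

\subsection{Hankel operators}

Let $H^2$ be the Hardy space of the upper half plane $\mathbb{C}^+$, let $\mathbb{P}_-$ be the orthogonal projection of $L^2(\R)$ onto the complement of $H^2$, and let $\JJ$ be the reflection $(\JJ f)(k)=f(-k)$. The \emph{Hankel operator} with symbol $\varphi$ acts on $H^2$ by $\HH(\varphi)f=\JJ\mathbb{P}_-\varphi f$. We identify $L^2(0,\infty)$ with $H^2$ by means of $\hat f(k)=\int_0^\infty e^{iky}f(y)\,dy$. For $\varphi\in L^2\cap L^\infty$ this makes $\HH(\varphi)$ the integral operator with kernel $\frac1{2\pi}\int_\R\varphi(k)e^{ik(y+z)}dk$. The \emph{reproducing kernel} $k_\lambda(k)=i/(k-\bar\lambda)$, $\lambda\in\mathbb{C}^+$, corresponds to $e^{-i\bar\lambda y}$.

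Given $r\in L^2\cap L^\infty$ and $\kappa,c>0$, we denote by $\HH[r,\kappa,c]$ the Hankel operator with symbol $r(k)\xi(k)-ic\,\xi(i\kappa)/(k-i\kappa)$. Its kernel is the usual Marchenko kernel
\begin{equation}\label{kernel}
c\,\xi(i\kappa)e^{-\kappa(y+z)}+\frac1{2\pi}\int_\R r(k)\xi(k)e^{ik(y+z)}dk.
\end{equation}

\begin{lemma}\label{positive}
Suppose that $r(-k)=\overline{r(k)}$, that $|r|<1$ a.e., and that $\HH=\HH[r,\kappa,c]$ is trace class. Then $I+\HH$ is invertible and $\det(I+\HH)>0$.
\end{lemma}

\begin{proof}
The kernel \eqref{kernel} is real and symmetric, and its first term defines a nonnegative operator. Since $|r|$ is even and $|\xi|=1$ on $\R$, for $f\ne0$ we get
\[
(\HH f,\bar f)\ge-\frac1{2\pi}\int_\R|r(k)\hat f(k)\hat f(-k)|\,dk
\ge-\frac1{2\pi}\int_\R|r||\hat f|^2dk>-\|f\|^2.
\]
Thus all eigenvalues of $\HH$ exceed $-1$.
\end{proof}

Fix $h>0$ and let $\Gamma=\R+ih$. Let $X=L^1((0,\infty),e^{-hy}dy)$, a space which contains both $L^2(0,\infty)$ and $L^\infty(0,\infty)$. For $\psi\in L^1(\Gamma)$ let $\KK(\psi)$ be the operator on $(0,\infty)$ with kernel $\frac1{2\pi}\int_\Gamma\psi(k)e^{ik(y+z)}dk$.

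\begin{lemma}\label{contour}
The operator $\KK=\KK(\psi)$ is trace class on $L^2$ and bounded from $X$ to $L^2$, and $\det(I+\KK)$ is a smooth function of $\psi\in L^1(\Gamma)$. On the open set where $I+\KK$ is invertible,
\[
B_\psi(f,g):=\bigl((I+\KK)^{-1}\KK f,g\bigr)
\]
is a smooth function of $(\psi,f,g)\in L^1(\Gamma)\times X\times X$.
\end{lemma}

\begin{proof}
For $k\in\Gamma$ the rank one operator with kernel $e^{ik(y+z)}$ has trace norm $1/(2h)$. Hence $\KK$ has trace norm at most $\|\psi\|_1/(4\pi h)$. Also, its kernel is bounded by $\|\psi\|_1e^{-h(y+z)}$. So $\psi\mapsto\KK(\psi)$ is a bounded linear map into the trace class, into the operators from $X$ to $L^2$, and into the bilinear forms on $X$. The determinant and the inverse are smooth maps, and
\[
B_\psi(f,g)=(\KK f,g)-\bigl((I+\KK)^{-1}\KK f,\KK g\bigr).\qedhere
\]
\end{proof}

\subsection{Two classical theorems}

The first is the IST for a generic Schwartz potential with one bound state.

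\begin{theorem}\label{IST}
Let $\kappa,c>0$, and let $r$ be a Schwartz function such that, for some $C>0$,
\[
r(-k)=\overline{r(k)},\qquad r(0)=-1,\qquad |r(k)|\le1-\frac{Ck^2}{1+k^2}.
\]
Then $(r,\kappa,c)$ are the right scattering data of a real Schwartz potential $q$. The Schwartz solution of \eqref{KdV} is
\[
u(x,t)=-2\partial_x^2\log\det(I+\HH[r,\kappa,c]),\qquad t\ge0,
\]
and
\begin{equation}\label{trace}
\int_\R q^2dx=\frac{16}{3}\kappa^3-\frac4\pi\int_\R k^2\log(1-|r(k)|^2)\,dk.
\end{equation}
\end{theorem}

See \cite[Sections 3.5 and 4.2]{Mar} and \cite{DT} for the inverse problem and the time evolution, \cite{Dyson} for the determinant, and \cite{ZF} for the Zakharov-Faddeev trace formula \eqref{trace}. The usual conditions on the left scattering data are automatic here. Indeed, $(1+k^{-2})(1-|r|^2)$ is smooth and positive, so the transmission coefficient is smooth with a simple zero at $0$, and the left reflection coefficient is again a Schwartz function.

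\begin{theorem}\label{WP}
For real $q\in L^2(\R)$ the problem \eqref{KdV} has exactly one distributional solution $u\in C([0,\infty);L^2)$. For each $t$ the map $q\mapsto u(\cdot,t)$ is continuous in $L^2$. If also $q'\in L^2$, then $\partial_xu\in C([0,\infty);L^2)$.
\end{theorem}

This is Bourgain's theorem \cite{Bou} (see also \cite{KPV} for the last statement). Uniqueness in the whole class $C([0,\infty);L^2)$ is due to Zhou \cite{Zhou}.

\section{The explicit potential and its Schwartz approximation}

\subsection{The potential and its Hankel operator}

Following \cite{Ryb19}, set
\begin{equation}\label{R}
P(k)=k^3-k,\qquad R(k)=\frac{-2i\rho}{P(k)+2i\rho}.
\end{equation}
It is shown there that $R$ is the reflection coefficient of $Q$, but we need only the formula. On the real line $R(-k)=\overline{R(k)}$, and $|R|<1$ except at $0,\pm1$, where $R=-1$. The poles of $R$ are the points $i\lambda$ with $\lambda^3+\lambda=2\rho$. This cubic has one real root $\kappa>0$, and its other roots have real part $-\kappa/2$. Hence $i\kappa$ is the only pole in the closed upper half plane, and
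\[
\Res(R,i\kappa)=ic,\qquad c=\frac{2\rho}{3\kappa^2+1}>0.
\]

From now on $h>\kappa$. Since
\begin{equation}\label{xi}
|\xi(\alpha+i\beta)|=\exp\{8\beta^3t-2\beta x-24\alpha^2\beta t\},
\end{equation}
$\xi$ is bounded between $\R$ and $\Gamma$. As $R=O(k^{-3})$, we may move the integral in \eqref{kernel} up to $\Gamma$. The residue at $i\kappa$ cancels the first term, and so
\begin{equation}\label{H}
\HH_{x,t}:=\HH[R,\kappa,c]=\KK(R\xi_{x,t}).
\end{equation}
By Lemmas \ref{positive} and \ref{contour} we can define the real functions
\begin{equation}\label{Dtau}
D(x,t)=\det(I+\HH_{x,t})>0,\qquad
\tau(x,t)=p(x,t)+2\rho B_{R\xi}(s,s),
\end{equation}
where $s(y)=\sin(y+x+4t)$. By \eqref{xi}, the map $(x,t)\mapsto R\xi_{x,t}\in L^1(\Gamma)$ is continuous for $t\ge0$ and smooth for $t>0$. The same is therefore true of $D$ and $\tau$.

\begin{lemma}\label{initial}
Let $t=0$ and $n=|x|-\frac12\sin2|x|$. If $x\ge0$ then $\HH_{x,0}=0$. If $x<0$ then
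\begin{equation}\label{t=0}
D=1+2\rho n,\qquad B_{R\xi}(s,s)=\frac{\rho n^2}{1+2\rho n}.
\end{equation}
In both cases $D\tau=1+\rho n=p(|x|,0)$.
\end{lemma}

\begin{proof}
Put $S=-2i\rho/P$, so that $R-S=SR$. For $y\in\R$ let
\[
v(y)=\frac1{2\pi}\int_\Gamma R(k)e^{iky}dk,\qquad
w(y)=\frac1{2\pi}\int_\Gamma S(k)e^{iky}dk.
\]
By the convolution theorem $v-w=w*v$. Closing the contour upwards, we see that $v=w=0$ for $y\ge0$. Closing it downwards, around $0$ and $\pm1$, we get $w(y)=2\rho(1-\cos y)$ for $y<0$. The kernel of $\HH=\HH_{x,0}$ is $v(2x+y+z)$, which settles the case $x\ge0$.

Let $x=-a<0$. The kernel vanishes unless $y,z<2a$. After a shift by $a$, we may regard $\HH$ as the operator on $L^2(-a,a)$ with kernel $v(y+z)$. Then $s(y)=\sin y$ and $(s,s)=n$. Let $V,W$ be the Volterra operators on $L^2(-a,a)$ with kernels $v(y-z)$, $w(y-z)$, and let $\Pi=(I-\JJ)/2$ be the projection onto odd functions. We have $\HH=V\JJ$ and $V-W=WV$, whence
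\begin{equation}\label{factor}
(I-W)\HH=W\JJ,\qquad (I-W)(I+\HH)=I-2W\Pi.
\end{equation}
The first identity shows that $W$ is trace class. Being a Volterra operator, it has no nonzero eigenvalues, so $\det(I-W)=1$. Next, $W+\JJ W\JJ$ has the kernel $2\rho(1-\cos y\cos z-\sin y\sin z)$, and therefore
\[
2\Pi W\Pi=\Pi(W+\JJ W\JJ)\Pi=-2\rho\,s\otimes s.
\]
Taking determinants in \eqref{factor}, we obtain $D=\det(I-2\Pi W\Pi)=1+2\rho n$.

By \eqref{factor} again, $g=(I+\HH)^{-1}\HH s$ satisfies $(I-2W\Pi)g=-Ws$. Pairing this with $s=\Pi s$ gives $(1+2\rho n)(g,s)=\rho n^2$, which proves \eqref{t=0}. Finally $p(x,0)=1-\rho n$, so
\[
D\tau=(1+2\rho n)(1-\rho n)+2\rho^2n^2=1+\rho n.\qedhere
\]
\end{proof}

Since $n=O(|x|^3)$ at the origin, $D(\cdot,0)$ and $\tau(\cdot,0)$ are $C^2$. The potential $Q$ is continuous and smooth on each closed half line, and $Q,Q'=O(1/|x|)$. Thus $Q,Q'\in L^2$. Although $Q$ is long-range, it obeys the trace formula.

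\begin{lemma}\label{norm}
For $q=Q$ and $r=R$ both sides of \eqref{trace} equal $16\rho$.
\end{lemma}

\begin{proof}
Write $p=p(x,0)$. Using $(p'')^2=p'(4\rho+p''')$, we find that for $x>0$
\[
Q^2=4\Bigl(\frac{p''}{p}-\frac{(p')^2}{p^2}\Bigr)^2
=\Bigl(-\frac{8\rho}{p}+\frac{2p'p''}{p^2}-\frac{4(p')^3}{3p^3}\Bigr)'.
\]
Hence each half line contributes $8\rho$ to $\int Q^2$.

The function
\[
\Lambda(k)=\log\Bigl(\frac{P(k)}{P(k)+2i\rho}\cdot\frac{k-i\kappa}{k+i\kappa}\Bigr),\qquad\Lambda(\infty)=0,
\]
is analytic in $\mathbb{C}^+$. On $\R$ it has only logarithmic singularities, and $2\re\Lambda=\log(1-|R|^2)$ there. At infinity
\[
k^2\Lambda(k)=-2i\kappa k+i\bigl(\tfrac23\kappa^3-2\rho\bigr)k^{-1}+O(k^{-3}).
\]
Cauchy's theorem in a large half disc now gives
\[
\int_\R k^2\log(1-|R|^2)\,dk=2\pi\bigl(\tfrac23\kappa^3-2\rho\bigr).\qedhere
\]
\end{proof}

\subsection{Schwartz approximation}

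Fix $\sigma>0$. The value that leads to $Q$ is $\sigma=1$; the other values will give a lower bound for $\tau$. For $0<\eps<h/2$ put
\begin{equation}\label{Reps}
R_\eps(k)=R(k)\,e^{-\sigma\eps k^2/\rho}\,\frac{(k+i\eps)^2-1}{(k-i\eps)^2-1},
\qquad c_\eps=-i\Res(R_\eps,i\kappa).
\end{equation}
The fraction is unimodular on $\R$, equals $1$ at $0$, and is positive at $i\kappa$. Thus $c_\eps>0$, $R_\eps(0)=-1$, $R_\eps(-\bar k)=\overline{R_\eps(k)}$, and
\begin{equation}\label{modulus}
|R_\eps(k)|=e^{-\sigma\eps k^2/\rho}|R(k)|,\qquad k\in\R.
\end{equation}
So Theorem \ref{IST} applies to $(R_\eps,\kappa,c_\eps)$. Let $\HH^\eps=\HH[R_\eps,\kappa,c_\eps]$.

\begin{lemma}\label{limit}
Uniformly on compact subsets of $\R\times[0,\infty)$,
\begin{equation}\label{lim}
\lim_{\eps\to0}\frac{\rho}{4\eps}\det(I+\HH^\eps)=D\cdot\Bigl(\tau-\frac{1-\sigma}2\Bigr).
\end{equation}
Moreover, $\tau\ge1/2$.
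\end{lemma}

\begin{proof}
All limits and error terms below are locally uniform in $(x,t)$. Move the integral in \eqref{kernel} up to $\Gamma$, as in \eqref{H}. Besides $i\kappa$, we now cross the poles $\zeta=1+i\eps$ and $-\bar\zeta$, whose contributions are complex conjugate. We have $i\Res(R_\eps,\zeta)=2\eps\omega^2$, where
\[
\omega^2=-\zeta R(\zeta)e^{-\sigma\eps\zeta^2/\rho}
=1+i\eps-\frac{(1+\sigma)\eps}{\rho}+O(\eps^2)
\]
and $\omega$ is the root close to $1$. Define real functions $f,g\in L^2(0,\infty)$ by
\[
E(y)=f(y)+ig(y)=\omega\exp\{i\zeta(y+x)+4i\zeta^3t\}.
\]
The two poles contribute the kernel $4\eps\re\bigl(E(y)E(z)\bigr)$. That is,
\begin{equation}\label{ranktwo}
\HH^\eps=\KK_\eps+4\eps(f\otimes f-g\otimes g),\qquad\KK_\eps=\KK(R_\eps\xi).
\end{equation}

By dominated convergence, $R_\eps\xi\to R\xi$ in $L^1(\Gamma)$ and $E\to e^{i(y+x+4t)}$ in $X$. By Lemma \ref{contour}, $\det(I+\KK_\eps)\to D>0$, the form $B_{R_\eps\xi}$ stays bounded on $f$ and $g$, and $B_{R_\eps\xi}(g,g)\to B_{R\xi}(s,s)$. For small $\eps$ consider the symmetric form
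\[
[f_1,f_2]=\bigl((I+\KK_\eps)^{-1}f_1,f_2\bigr)=(f_1,f_2)-B_{R_\eps\xi}(f_1,f_2)
\]
on $L^2(0,\infty)$. It follows from \eqref{ranktwo} that
\begin{equation}\label{twobytwo}
\frac{\det(I+\HH^\eps)}{\det(I+\KK_\eps)}
=\bigl(1+4\eps[f,f]\bigr)\bigl(1-4\eps[g,g]\bigr)+16\eps^2[f,g]^2.
\end{equation}

It remains to integrate two exponentials:
\begin{align*}
2\eps\int_0^\infty|E|^2dy&=|E(0)|^2=1-\eps\Bigl(\frac{1+\sigma}{\rho}+2x+24t\Bigr)+O(\eps^2),\\
2\int_0^\infty E^2dy&=\frac{iE(0)^2}{\zeta}=ie^{i(2x+8t)}+O(\eps).
\end{align*}
Since $2f^2=|E|^2+\re E^2$, $2g^2=|E|^2-\re E^2$ and $2fg=\im E^2$, we get $4\eps(f,f)\to1$, $(f,g)=O(1)$, and
\[
1-4\eps(g,g)=\frac{2\eps}{\rho}\Bigl(p-\frac{1-\sigma}2\Bigr)+O(\eps^2).
\]
Consequently $1+4\eps[f,f]\to2$, $[f,g]=O(1)$, and, by \eqref{Dtau},
\[
1-4\eps[g,g]=\frac{2\eps}{\rho}\Bigl(\tau-\frac{1-\sigma}2\Bigr)+o(\eps).
\]
Inserting these in \eqref{twobytwo} proves \eqref{lim}.

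By Lemma \ref{positive} the limit \eqref{lim} is nonnegative for every $\sigma>0$. As $D>0$ and $\tau$ does not depend on $\sigma$, we conclude that $\tau\ge1/2$.
\end{proof}

\section{Main result}\label{main}

We can now prove \cite[Theorem 4.1]{Ryb19}, with the coefficient in the second line of \eqref{tau} corrected.

\begin{theorem}\label{mainthm}
Let $\rho>0$, let $Q$ and $R$ be given by \eqref{Q} and \eqref{R}, and let $\HH_{x,t}=\HH(\varphi_{x,t})$, where
\[
\varphi_{x,t}(k)=R(k)\xi_{x,t}(k)-\frac{\Res(R\xi_{x,t},i\kappa)}{k-i\kappa}.
\]
For all $x\in\R$ and $t\ge0$ the operator $\HH_{x,t}$ is trace class, $\det(I+\HH_{x,t})>0$, and
\begin{equation}\label{tau}
\begin{aligned}
\tau(x,t)={}&1+\rho(x+12t)-\frac\rho2\sin(2x+8t)\\
&+\rho\re\,(I+\HH_{x,t})^{-1}\bigl(\HH_{x,t}k_{1+i0}-\xi_{x,t}(1)\HH_{x,t}k_{-1+i0}\bigr)\Big|_{1+i0}
\end{aligned}
\end{equation}
is at least $1/2$. The function $u=u_0+u_1$, where
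\[
u_0=-2\partial_x^2\log\det(I+\HH_{x,t}),\qquad u_1=-2\partial_x^2\log\tau,
\]
is a classical solution of \eqref{KdV} with $q=Q$: it is smooth and satisfies the equation for $t>0$, and $u(\cdot,t)\to u(\cdot,0)=Q$ uniformly as $t\to0$. It belongs to $C([0,\infty);L^2)$ and is the only solution in this class.
\end{theorem}

Here, as in \cite{Ryb19}, $\HH_{x,t}k_{\pm1+i0}$ is the limit in $H^2$ of $\HH_{x,t}k_{\pm1+i\delta}$ as $\delta\downarrow0$.

\begin{proof}
The operator $\HH_{x,t}$ is the one in \eqref{H}. Let us check that \eqref{tau} agrees with \eqref{Dtau}. The kernels $k_{\pm1+i\delta}$ correspond to $e^{\mp iy-\delta y}$, which tend to $e^{\mp iy}$ in $X$, and evaluation at $1+i0$ corresponds to pairing with $e^{iy}$. Put $E_0(y)=e^{i(y+x+4t)}$. Since $\xi(1)=e^{2i(x+4t)}$ and $B_{R\xi}$ is real on real functions, the second line of \eqref{tau} equals
\[
\rho\re B_{R\xi}(\overline{E_0}-E_0,E_0)=\rho\re\bigl(-2iB_{R\xi}(s,E_0)\bigr)=2\rho B_{R\xi}(s,s),
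\]
as required. Hence $u=-2\partial_x^2\log(D\tau)$ with $D>0$ and $\tau\ge1/2$. This function is smooth for $t>0$, and $u(\cdot,0)=Q$ by Lemma \ref{initial}.

Take $\sigma=1$ in \eqref{Reps}. By Theorem \ref{IST},
\[
u^\eps=-2\partial_x^2\log\Bigl(\frac{\rho}{4\eps}\det(I+\HH^\eps)\Bigr)
\]
is a Schwartz solution of the KdV equation. By Lemma \ref{limit} the logarithm converges locally uniformly to $\log(D\tau)$. So for every $t\ge0$
\begin{equation}\label{weak}
u^\eps(\cdot,t)\to u(\cdot,t)\quad\text{in the sense of distributions.}
\end{equation}
Let $Q_\eps=u^\eps(\cdot,0)$. From \eqref{trace}, \eqref{modulus} and Lemma \ref{norm} we have $\|Q_\eps\|\le\|Q\|$ in $L^2(\R)$. Together with \eqref{weak}, this shows that $Q_\eps\to Q$ weakly in $L^2$, and then
\[
\|Q_\eps-Q\|^2\le2\|Q\|^2-2(Q_\eps,Q)\to0.
\]
By Theorem \ref{WP}, $u^\eps$ converges in $L^2$, for each $t$, to the unique solution in $C([0,\infty);L^2)$ with initial data $Q$. By \eqref{weak} that solution is $u$. Being smooth for $t>0$, it satisfies the equation pointwise there. Finally, since $Q'\in L^2$, both $u$ and $\partial_xu$ are continuous in $t\ge0$ with values in $L^2$. Hence $u(\cdot,t)\to Q$ uniformly as $t\to0$.
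\end{proof}

\begin{remark}\label{coefficient}
Suppose that the second line of \eqref{tau} had the coefficient $\rho/2$, as printed in \cite{Ryb19}. By \eqref{t=0}, for $t=0$ and $x<0$ the product $D\tau$ would be $1+\rho n-\rho^2n^2$. This changes sign, so $u(\cdot,0)$ would have a pole and could not equal $Q$. By continuity the sign change would persist for small $t>0$. The discrepancy is a slip of arithmetic: when the squared moduli in \cite[(4.17)]{Ryb19} are expanded, the terms containing $D_{11}$ and $D_{-11}$ acquire the factor $4\eps$, which is recorded there as $2\eps$.
\end{remark}

\begin{remark}
The same proof covers profiles that are not even. Given $\rho_\pm>0$, let $q=-2\partial_x^2\log(1+\rho_\pm n)$ for $\pm x\ge0$, and take $\rho=(\rho_++\rho_-)/2$ and $\sigma=\rho_-/\rho_+$. By Lemma \ref{initial}, at $t=0$ the limit \eqref{lim} equals $\frac{1+\sigma}2(1+\rho_\pm n)$ for $\pm x\ge0$. By the proof of Lemma \ref{norm}, $\|q\|^2=8\rho_++8\rho_-=16\rho$. So the solution with initial data $q$ is obtained by replacing $\tau$ with $\tau-(1-\sigma)/2\ge\sigma/2$. A free parameter of this kind appears in \cite{Ryb23} as the norming constant of the embedded bound state.
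\end{remark}

\end{document}
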